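\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\norme}[1]{\lVert #1\rVert}
\newcommand{\dist}{\mathbf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Stable hexagons, hysteresis and path integration in a nonlinear Fokker--Planck system describing noisy grid cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

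\begin{document}
\maketitle

\begin{abstract}
\noindent Hexagonal stationary states are constructed for a nonlinear, non-local Fokker--Planck model of noisy grid cells, and are shown to be exponentially stable up to translations, with no symmetry imposed on the perturbations. The result holds for the rectified linear modulation function, for general radial connectivities with gain slightly above the pattern-forming threshold, and on every sufficiently large square torus. It covers all noise levels from zero to a value strictly above the instability threshold of the homogeneous state, which gives the bistability behind the numerically observed hysteresis. Under a small velocity input, the pattern is proved to integrate the path of the animal, so that each cell has a hexagonal firing map in physical space. The spacing of this map is computed as a function of the noise.
\end{abstract}

\section{Introduction}

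We prove the existence and the nonlinear stability of hexagonal stationary states of the partial differential equation (PDE)
\begin{equation}\label{eq:one}
\partial_t\rho=-\partial_s\Big[\big(\Phi(W\ast\bar\rho+B)-s\big)\rho\Big]+\sigma\,\partial_s^2\rho,
\qquad \bar\rho(x,t)=\int_0^\infty s\rho(x,s,t)\diff s .
\end{equation}
The unknown $\rho(x,\cdot,t)$ is the law of the activity $s\ge0$ of a neuron placed at the point $x$ of the square torus $\T^2=\R^2/(L\Z)^2$, and the flux vanishes at $s=0$. The data are the connectivity $W$, the modulation function $\Phi$, the external input $B$ and the noise level $\sigma$. We take the relaxation time as the unit of time and give $\rho(x,\cdot,t)$ mass one. The normalisation to mass $L^{-2}$ used in \cite{CRS1} differs from ours by a rescaling of $W$.

We treat at the same time the four component system
\begin{equation}\label{eq:four}
\partial_t\rho^\beta=-\partial_s\big[(\Phi^\beta-s)\rho^\beta\big]+\sigma\,\partial_s^2\rho^\beta,
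\qquad
\Phi^\beta=\Phi\Big(\frac14\sum_{\beta'=1}^4W^{\beta'}\ast\bar\rho^{\beta'}+B+e_\beta\cdot v(t)\Big).
\end{equation}
Here $e_1,\dots,e_4$ are the cardinal unit vectors, $W^\beta=W(\cdot-re_\beta)$ with a shift $r\ge0$, and $v(t)$ is the velocity of an animal in suitable units. Equation \eqref{eq:one} is the case $r=0$, $v=0$ with four equal components. System \eqref{eq:four} is a model for grid cells, which are the neurons that fire when the animal visits the nodes of a hexagonal lattice \cite{Hafting}. It was introduced by Carrillo, Holden and Solem \cite{CHS} as a noisy version of the attractor networks of \cite{BF,Couey}, and it was derived from a particle system in \cite{CCS}. The explanation of grid cells offered by these networks has two parts. First, the network holds a stable hexagonal pattern. Second, the velocity input moves this pattern in proportion to the displacement of the animal, which is called path integration.

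For \eqref{eq:four}, the evidence for both parts has been numerical. The simulations in \cite{CHS,CRS1} show stable hexagons, a jump between them and the homogeneous state as $\sigma$ varies, and hysteresis. Carrillo, Roux and Solem \cite{CRS1} determined the local bifurcations from the homogeneous state. The resulting patterns are stripes and various squares, and none of them is hexagonal. They left the existence, emergence and stability of the hexagonal state as an open problem \cite[Section 6]{CRS1}. The same authors later proved well-posedness, together with nonlinear stability of homogeneous states and of states satisfying a weak coupling condition \cite{CRS2}. Those stability results give convergence to one fixed state, so they cannot apply to a pattern, whose translates are also stationary. We refer to \cite{CR} for a survey.

In this work we prove both parts, for the function $\Phi(u)=u^+$ of \cite{BF,Couey} and for radial kernels whose largest Fourier mode is slightly above one. One is the value below which the homogeneous state is linearly stable at every noise level. Let $\sigma_c$ be the noise level at which the homogeneous state loses stability in the plane. Main Theorem \ref{thm:main} provides a number $\sigma_h>\sigma_c$ with the following properties on every large square torus.
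\begin{itemize}
\item For all $\sigma\le\sigma_h$ there is a hexagonal state, exponentially stable up to translations.
\item For $\sigma_c<\sigma\le\sigma_h$ the homogeneous state is stable as well.
\item If $|v|\le\delta$, the pattern is displaced by $G\int_0^tv$, up to an error $O(\delta+\delta^2t)$. The matrix $G$ is explicit and asymptotically scalar.
\end{itemize}
We also show that stripes and simple squares of comparable amplitude are unstable.

The classical theory of stable hexagons \cite{Busse,BG,DSS,DSSS}, applied to neural fields since \cite{EC}, expands the nonlinearity to third order and takes the quadratic coefficient to be small. This does not work here. Already at $\sigma_c$, all orders of the expansion are of the same size on the stable branch. At lower noise the nonlinearity acts only near the minima of the pattern, like an obstacle, and for very small noise the pattern crosses the kink of $\Phi$. We therefore do not expand the nonlinearity. We reduce stability to a comparison between four weighted averages of hexagonal waves, and settle this comparison at all amplitudes, in part by an exact identity (Lemma \ref{lem:hex}). A Bloch wave estimate then handles arbitrary perturbations. It survives a strain of order $1/L$, and this is how the hexagons are fitted on the square torus. For the dynamics we work with distribution functions in $s$, which turns the nonlinear boundary condition into a Dirichlet condition.

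Several of the underlying ideas come from elsewhere. Resonant triples of modes are known to cause discontinuous transitions in McKean--Vlasov gradient flows \cite{CGPS}. That non-negativity of the activity favours hexagons was found numerically and by formal arguments in \cite{Dordek,Sorscher}, and the difficulty it creates for bifurcation analysis is pointed out in \cite{ML}. Computing the drift of a pattern by projection on its translation modes is a standard formal device \cite{FWW,WK}. Spectral criteria for the Wasserstein stability of isolated equilibria of McKean--Vlasov equations are given in \cite{Cormier}.

Section \ref{sec:prelim} fixes the notation and states the results. The hexagonal branch is constructed in Section \ref{sec:branch}, and its linear stability is proved in Section \ref{sec:linear}. Section \ref{sec:dyn} treats the evolution problem and completes the proof of the main theorem. Section \ref{sec:persp} lists the questions that remain open.

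\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Solutions and stationary states}

Let $\Phi$ be Lipschitz, and let $W$ and $v$ be continuous. By a solution of \eqref{eq:four} we mean that $\rho^\beta(x,\cdot,t)$ is the law of the diffusion with drift $\Phi^\beta(x,t)-s$ and diffusivity $\sigma$, reflected at $0$, as in \cite{CCS}. We use the distance
\[
\dist(\rho,\rho')=\frac14\sum_\beta\int_{\T^2}\mathcal W_1\big(\rho^\beta(x,\cdot),\rho'^\beta(x,\cdot)\big)\diff x ,
\]
where $\mathcal W_1$ is the Wasserstein distance, that is, the $L^1$ distance between distribution functions. Synchronous coupling and Picard iteration give a unique global solution whenever the initial means are integrable in $x$. Classical solutions are constructed in \cite{CRS2}.

For $\phi\in\R$, let $\mu_\phi$ be the probability density on $\R_+$ proportional to $\e^{-(s-\phi)^2/2\sigma}$, and let $P_\phi(s)=\int_s^\infty\mu_\phi$. With the Mills ratio $\mathcal M(y)=\e^{y^2/2}\int_y^\infty \e^{-t^2/2}\diff t$, differentiation gives
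\begin{equation}\label{eq:theta}
\partial_\phi P_\phi=\vartheta_\phi\,\mu_\phi,\qquad
\vartheta_\phi(s)=1-\frac{\mathcal M\big((s-\phi)/\sqrt\sigma\big)}{\mathcal M(-\phi/\sqrt\sigma)}\in[0,1].
\end{equation}
Let $F(u)$ be the mean of $\mu_{\Phi(u)}$. Its derivative and a companion function $\Gamma$ are
\[
F'(u)=\Phi'(u)\int_0^\infty\vartheta_{\Phi(u)}\,\mu_{\Phi(u)}\diff s,
\qquad
\Gamma(u):=\Phi'(u)\int_0^\infty\vartheta_{\Phi(u)}^2\,\mu_{\Phi(u)}\diff s .
\]
As in \cite{CRS1}, the stationary states of \eqref{eq:four} with $v=0$ are $\rho_*^\beta(x,\cdot)=\mu_{\Phi(u_*(x))}$, where the input $u_*$ solves
\begin{equation}\label{eq:stat}
u_*=W_{(r)}\ast F(u_*)+B,\qquad W_{(r)}=\frac14\sum_\beta W^\beta .
\end{equation}

For $\Phi(u)=u^+$ we have $F(u)=\sqrt\sigma F_1(u/\sqrt\sigma)$, where $F_1(u)=u^++1/\mathcal M(-u^+)$. We set $V=1-F'$ and $V_1=1-F_1'$. Then $V_1=1$ on $(-\infty,0)$, and $V_1$ decreases strictly from $2/\pi$ to $0$ on $(0,\infty)$ by \cite[Lemma 2.3]{CRS1} and its proof. In particular $F$ is convex. For $u>0$ one computes $V_1=(F_1-u)F_1$ and $V_1'=-V_1(F_1-F_1'/F_1)$. Hence
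\begin{equation}\label{eq:tail}
-V_1'(u)\sim u\,V_1(u)\qquad\text{as }u\to\infty .
\end{equation}

\subsection{The hexagonal lattice and its Fourier basis}

Let $k_1,k_2,k_3\in\R^2$ be unit vectors with sum zero. Let $\Lambda^*=\Z k_1+\Z k_2$ and $\Lambda=\{x:\ q\cdot x\in2\pi\Z\text{ for all }q\in\Lambda^*\}$. For a $\Lambda$-periodic function $f$ we write $\av f$ for its mean, $\norme f^2=\av{|f|^2}$, and $\hat f(q)$, $q\in\Lambda^*$, for its Fourier coefficients. We call $f$ \emph{symmetric} if it is also invariant under the twelve linear isometries of $\Lambda$. The Fourier multiplier with symbol $K$ is denoted by $K(D)$. If
\[
\norme K_*=\sup_{k\in\R^2}\ \max_{|j|\le2}\ (1+|k|)^{5/2}|\partial^jK(k)|
\]
is finite, then $K(D)$ maps $L^1$ to $C^0$ and $H^l$ to $H^{l+5/2}$, with norms at most $C\norme K_*$.

The hexagonal wave is
\[
h(x)=\cos(k_1\cdot x)+\cos(k_2\cdot x)+\cos(k_3\cdot x),\qquad \Delta h=-h,\qquad \av{|\nabla h|^2}=\tfrac32 .
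\]
In each cell it has one maximum ($h=3$), three saddles ($h=-1$) and two minima ($h=-\frac32$). These critical points are non-degenerate. Each is a centre of rotational symmetry, so the gradient of a symmetric function vanishes there. Consequently,
\begin{equation}\label{eq:morse}
|\nabla\psi|\le C_0\norme\psi_{C^2}|\nabla h|\quad\text{for symmetric }\psi,
\qquad
\av f\le C\av{f|\nabla h|^2}^{1/2}\quad\text{for }0\le f\le1 .
\end{equation}
The second bound follows from $\av f\le Ct+t^{-1}\av{f|\nabla h|^2}$, which holds for all $t>0$.

List the six unit vectors of $\Lambda^*$ counterclockwise as $q_0,\dots,q_5$, and put
\[
\omega_n(x)=\frac1{\sqrt6}\sum_{l=0}^5\e^{i\pi nl/3}\e^{iq_l\cdot x},\qquad \lambda_n(f)=\av{f|\omega_n|^2},\qquad n\in\Z/6\Z .
\]
The functions $\omega_{\pm1}$ span the same space as $\partial_1h,\partial_2h$. We have $|\omega_0|^2=\frac23h^2$ and $|\omega_1|^2=\frac23|\nabla h|^2$. We write $\mathcal Y=\mathrm{span}(\omega_0,\omega_2,\omega_{-2},\omega_3)$. If $f$ is symmetric, the form $\omega\mapsto\av{f|\omega|^2}$ is diagonal in the orthonormal family $(\omega_n)$, and
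\begin{equation}\label{eq:lambda}
\lambda_n(f)=\av f+2f_1\cos\tfrac{n\pi}3+2f_3\cos\tfrac{2n\pi}3+(-1)^nf_4,
\end{equation}
where $f_j$ is the common value of $\hat f(q)$ for $|q|^2=j$. The next lemma is proved in Appendix \ref{app:hex}.

\begin{lemma}\label{lem:hex}
The function $Z(\alpha)=\lambda_1(\e^{-\alpha h})$ is strictly convex. It attains its minimum at some $\alpha_*>0$, and $Z(\alpha_*)<Z(0)=1$. For $n=0,2,3$,
\[
\lambda_n(\e^{-\alpha h})>\lambda_1(\e^{-\alpha h})\qquad\text{for all }\alpha>\alpha_* ,
\]
and $|\omega_n|^2\ge2|\omega_1|^2$ in a neighbourhood of the minima of $h$.
\end{lemma}

We set $\gamma_*=-\log Z(\alpha_*)>0$. Its value, about $0.13$, is not used in the proofs.

\subsection{Assumptions and main theorem}

\begin{hyp}\label{as}
We have $\Phi(u)=u^+$ and $B>0$. The kernel $W$ is the $L$-periodisation of $w/(1-\eps)$, where $\eps>0$ and $w$ is a real radial function on $\R^2$. The transform $\hat w(k)=\int w(x)\e^{-ik\cdot x}\diff x$ is $C^3$, with $|\partial^j\hat w(k)|\le C(1+|k|)^{-3}$ for $|j|\le3$, and $\hat w(0)\le0$. It attains its maximum $1$ exactly on $|k|=1$, and its second radial derivative is negative there.
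\end{hyp}

The height and the position of the maximum are normalisations. After rescaling, the assumption holds for the difference of Gaussians used in \cite{BF}. We write
\[
K_0=\frac{\hat w}{1-\eps},\qquad W_0=K_0(0),\qquad a_0=\frac B{1-\hat w(0)} .
\]
The homogeneous state has the input $\sqrt\sigma\,a$, where $a$ is the unique root of $a-W_0F_1(a)=B/\sqrt\sigma$. Define $a_c$, $b_c$ and $\sigma_c$ by
\[
V_1(a_c)=\eps,\qquad b_c=a_c-W_0F_1(a_c),\qquad \sigma_c=(B/b_c)^2 .
\]
At the homogeneous state, $F'\max K_0<1$ if and only if $\sigma>\sigma_c$. Thus $\sigma_c$ is the linear stability threshold of \cite{CHS,CRS1} in the limit of a large torus. By \eqref{eq:tail}, $a_c^2\sim2|\log\eps|$ and $\sqrt{\sigma_c}\,a_c\to a_0$ as $\eps\to0$.

\begin{maintheorem}\label{thm:main}
Grant Assumption \ref{as}, let $0<\gamma<\gamma_*$, and set
\[
\sigma_h=\sigma_c\Big(1+\frac\gamma{|\log\eps|}\Big).
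\]
For every sufficiently small $\eps$ there are $L_0,r_0>0$ such that the following holds for all $L\ge L_0$, all $r\in[0,r_0]$, all $\sigma\in(0,\sigma_h]$ and all rotations $\mathcal O$.
\begin{enumerate}
\item[\rm(i)] \emph{Hexagons.} System \eqref{eq:four} with $v=0$ has a stationary state $\rho_*$ with input
\[
u_*(x)=a_*+A_*\,(h+\psi_*)(T^{\top}x),
\]
where $\psi_*$ is $\Lambda$-periodic and $T$ is a matrix. We have $\norme{\psi_*}_{C^2}\le C\sqrt\eps$, $|T-\mathcal O|\le C/L$ and $A_*\ge c/|\log\eps|$, with $c,C>0$ depending only on $w,B,\gamma$. As $\eps\to0$, uniformly in $\sigma$,
\begin{equation}\label{eq:amp}
a_*=a_0+o(1),\qquad A_*=\tfrac23a_0\big(1-\sqrt{\sigma/\sigma_c}\big)+o(1).
\end{equation}
\item[\rm(ii)] \emph{Stability.} There are $\delta_*,\nu,C_*>0$, depending on all the parameters, with the following property. If $v=0$ and $d_0=\dist(\rho(0),\rho_*)\le\delta_*$, then for some $z\in\R^2$ with $|z|\le C_*d_0$,
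\[
\dist\big(\rho(t),\rho_*(\cdot-z)\big)\le C_*\e^{-\nu t}d_0\qquad\text{for all }t\ge0 .
\]
\item[\rm(iii)] \emph{Hysteresis.} If $v=0$ and $\sigma_c<\sigma\le\sigma_h$, the homogeneous state is also locally exponentially stable for $\dist$.
\item[\rm(iv)] \emph{Path integration.} Let $X(t)=\int_0^tv$. If $d_0\le\delta_*$ and $\delta=\norme v_\infty\le\delta_*$, then for all $t\ge0$,
\[
\dist\big(\rho(t),\rho_*(\cdot-GX(t))\big)+\sup_{x,\beta}\big|\Phi^\beta(x,t)-\Phi\big(u_*(x-GX(t))\big)\big|\le C_*\big(d_0+\delta+\delta^2t\big),
\]
where $G$ is the matrix \eqref{eq:G}. For fixed $\eps$ and $\sigma$, we have $G/r\to G_0I$ as $L\to\infty$ and $r\downarrow0$, with $G_0>0$. For each $\theta\in(0,1)$, uniformly in $\sigma\in[\theta\sigma_c,\sigma_h]$,
\begin{equation}\label{eq:G0asym}
G_0\sim\eps\sqrt{\frac{|\log\eps|}{2\sigma}}\qquad\text{as }\eps\to0 .
\end{equation}
\end{enumerate}
\end{maintheorem}

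Some distortion $T$ is unavoidable, because $\Z^2$ contains no equilateral triangle. Part (iv) says that the firing rate of the cell at $x$ is, up to a small error, the function $X\mapsto\Phi(u_*(x-GX))$ of the position of the animal alone. For large $L$ and small $r>0$ this function is periodic on an almost regular hexagonal lattice, with spacing close to $4\pi/(\sqrt3\,rG_0)$. The spacing is the same for all cells, and by \eqref{eq:G0asym} it is proportional to $\sqrt\sigma$ to leading order. The description is valid for $t\ll\delta^{-2}$, whereas crossing one period at speed $\delta$ takes a time of order $\delta^{-1}$. The noiseless network is covered in Remark \ref{rem:zero}.

\subsection{A criterion for stability and path integration}

The dynamical statements follow from a result that does not need Assumption \ref{as}. To a solution of \eqref{eq:stat} we associate the self-adjoint operator
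\[
\mathcal Hf=f-\sqrt{F'(u_*)}\ W_{(r)}\ast\big(\sqrt{F'(u_*)}\,f\big)\qquad\text{on }L^2(\T^2).
\]
With $U=W\ast F(u_*)$, we define
\begin{equation}\label{eq:G}
\mathsf M=\int_{\T^2}\Gamma(u_*)\,\nabla u_*\otimes\nabla u_*\diff x,
\qquad
G=-\frac14\,\mathsf M^{-1}\sum_\beta\int_{\T^2}F'(u_*(x))\,\nabla U(x+re_\beta)\otimes e_\beta\diff x .
\end{equation}

\begin{theorem}\label{thm:dyn}
Let $\sigma>0$, and let $W\in H^1\cap C^0(\T^2)$ be even. Let $\Phi$ be non-decreasing and Lipschitz, with $\Phi'$ Lipschitz on $(-\infty,0)$ and on $(0,\infty)$. Let $u_*$ solve \eqref{eq:stat} and satisfy
\begin{equation}\label{eq:level}
\big|\{|u_*|\le t\}\big|\le Ct\qquad\text{for all }t>0 .
\end{equation}
Assume that $\mathcal H\ge0$, and that $\sqrt{F'(u_*)}\,\partial_iu_*$, $i=1,2$, form a basis of $\ker\mathcal H$. Then there are $\delta_*,\nu,C_*>0$ such that, whenever $d_0=\dist(\rho(0),\rho_*)\le\delta_*$ and $\delta=\norme v_\infty\le\delta_*$, there is a function $z(t)$ with
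\[
\dist\big(\rho(t),\rho_*(\cdot-z(t))\big)\le C_*(\e^{-\nu t}d_0+\delta),
\qquad
|z(t)-GX(t)|\le C_*(d_0+\delta+\delta^2t)
\]
for all $t\ge0$. If $v=0$, then $z$ can be taken constant. If instead $\mathcal H\ge0$ has trivial kernel, the first estimate holds with $z=0$.
\end{theorem}

\section{The hexagonal branch}\label{sec:branch}

In this section and the next we grant Assumption \ref{as} and measure the input in units of $\sqrt\sigma$. Thus $F=F_1$ and $V=V_1$, and the noise enters only through $b=B/\sqrt\sigma$. The constants $c,C>0$ do not depend on $\eps$ or $b$, and $\eps$ is always small. We first solve the problem in the plane,
\begin{equation}\label{eq:plane}
u=K_0(D)F(u)+b .
\end{equation}

\subsection{Construction of the branch}

Let $\mathcal B$ be the set of real symmetric $C^2$ functions $\psi$ with $\hat\psi(q)=0$ for $|q|\le1$ and $\norme\psi_{C^2}\le1/(2C_0)$. We look for solutions of the form
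\[
u=a+Ag,\qquad g=h+\psi,\qquad A\ge0,\quad \psi\in\mathcal B .
\]
By \eqref{eq:morse}, $\nabla g\cdot\nabla h\ge\frac12|\nabla h|^2$ and $|\nabla g|\le\frac32|\nabla h|$. Let $\zeta$ be the truncation of $g-t$ to $[-\delta,\delta]$. Then $\av{\nabla\zeta\cdot\nabla h}=\av{\zeta h}\le3\delta$, and \eqref{eq:morse} gives
\begin{equation}\label{eq:strip}
\av{\mathbf 1_{\{|g-t|\le\delta\}}}\le C\sqrt\delta\qquad\text{for all }t\in\R,\ \delta>0 .
\end{equation}

For $A>0$, equation \eqref{eq:plane} holds for some constant $b$ if and only if its gradient holds, that is,
\[
(1-K_0(D))\nabla g=-K_0(D)\big[V(u)\nabla g\big].
\]
The field $V(u)\nabla g$ is the gradient of a symmetric function, and $(K_0-1)/K_0=\eps$ on the unit circle. Separating the modes $|q|=1$ from the others, we obtain the equivalent system
\begin{align}
\av{V(a+Ag)\,\nabla g\cdot\nabla h}&=\tfrac32\eps,\label{eq:ampl}\\
\nabla\psi&=-R(D)\big[V(a+Ag)\nabla g\big],\qquad R=\frac{K_0}{1-K_0}\mathbf 1_{\{|q|>1\}} .\label{eq:harm}
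\end{align}
On $\Lambda^*$ we have $|R(q)|\le C(1+|q|)^{-3}$. We call a solution of \eqref{eq:ampl}--\eqref{eq:harm} with $A\ge0$ and $\psi\in\mathcal B$ a \emph{profile}. It solves \eqref{eq:plane} with
\[
b=a-W_0\av{F(u)} .
\]
For $A=0$ it is the homogeneous state at the threshold, $u=a_c$ and $b=b_c$.

\begin{lemma}\label{lem:cont}
For every $A_2>0$ there is a connected set of profiles on which $A$ takes the values $0$ and $A_2$, and on which $b$ is continuous. Every profile takes the value $a_c$ and satisfies
\begin{equation}\label{eq:basic}
\norme\psi_{C^2}+\norme\psi_{H^4}\le C\sqrt\eps,\qquad \lambda_1(V(u))=\eps\big(1+O(\sqrt\eps)\big),\qquad \av{V(u)}\le C\sqrt\eps .
\end{equation}
Moreover, for each fixed $\delta>0$ and for $\eps$ small, the number $t_\delta=a+A(-\frac32+2\delta)$ satisfies
\begin{equation}\label{eq:tdelta}
V(t_\delta)\le C_\delta\,\eps,\qquad t_\delta\ge a_c-1 .
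\end{equation}
\end{lemma}

\begin{proof}
Let $A>0$ and $\psi\in\mathcal B$. The left-hand side of \eqref{eq:ampl} is continuous in $a$, by \eqref{eq:strip}. It decreases from $\frac32$ to $0$, strictly once it is below $\frac32$. So \eqref{eq:ampl} has a unique root $a(A,\psi)$. We set $a(0,\psi)=a_c$. By monotonicity and dominated convergence, $a$ is continuous on $[0,\infty)\times\mathcal B$.

With this value of $a$ we have $\av{V(u)|\nabla h|^2}\le3\eps$. Since $V^2\le V$, this gives $\norme{V(u)\nabla g}\le C\sqrt\eps$. Let $\mathcal T(A,\psi)$ be the function of mean zero whose gradient is the right-hand side of \eqref{eq:harm}. Then $\mathcal T$ is continuous and $\norme{\mathcal T}_{H^4}\le C\sqrt\eps$. As $H^4$ embeds compactly in $C^2$, the map $\mathcal T$ is compact and takes values in the interior of $\mathcal B$. Theorem \ref{thm:LS} provides the connected set.

The first bound in \eqref{eq:basic} has just been proved. The other two follow from it, \eqref{eq:ampl} and \eqref{eq:morse}. By \eqref{eq:ampl}, a weighted mean of $V(u)$ equals $V(a_c)$, so $u$ takes the value $a_c$. Finally, $u\le t_\delta$ on $\{h<-\frac32+\delta\}$ for small $\eps$. Hence $\av{V(u)|\nabla h|^2}\le3\eps$ gives $V(t_\delta)\le C_\delta\eps$. Since $V(a_c-1)/\eps\to\infty$ by \eqref{eq:tail}, we get $t_\delta\ge a_c-1$.
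\end{proof}

\subsection{Asymptotic behaviour along the branch}

The natural amplitude is $Aa_c$. When it stays bounded, the weight $V(u)$ is asymptotically an exponential of $h$. When it is large, the weight concentrates at the minima of $h$.

\begin{lemma}\label{lem:asym}
{\rm(a)} Along any sequence of profiles with $\eps\to0$ and $Aa_c\to\alpha\in[0,\infty)$,
\[
\frac{V(u)}\eps\to\frac{\e^{-\alpha h}}{Z(\alpha)}\ \text{ uniformly},
\qquad
\Big(\frac{b_c}b\Big)^2=1-\frac{\log Z(\alpha)+o(1)}{|\log\eps|} .
\]
{\rm(b)} Let $\alpha_1>\alpha_*$. There is $c_1>0$ such that, for small $\eps$, every profile with $Aa_c\ge\alpha_1$ satisfies
\begin{equation}\label{eq:gap}
\lambda_n(V(u))\ge(1+c_1)\eps\quad(n=0,2,3),\qquad \av{V(u)}\ge(1+c_1)\eps .
\end{equation}
\end{lemma}

\begin{proof}
(a) Since $u$ takes the value $a_c$, the number $y_0=a_c(a-a_c)$ is bounded. By \eqref{eq:tail}, $V(a_c+y/a_c)/\eps\to\e^{-y}$ locally uniformly in $y$. Hence $V(u)/\eps=\e^{-y_0-\alpha h}+o(1)$, and \eqref{eq:basic} forces $y_0\to\log Z(\alpha)$. On the range of $u$ we have $F'=1-O(\eps)$, so
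\[
b-b_c=(1-W_0)\,\frac{y_0+o(1)}{a_c}.
\]
We conclude with $b_c\sim(1-W_0)a_c$ and $a_c^2\sim2|\log\eps|$.

(b) We show that $\liminf\lambda_n(V(u))/\eps>1$ along any sequence with $\eps\to0$ and $Aa_c\to\alpha\in[\alpha_1,\infty]$. For finite $\alpha$ this follows from (a) and Lemma \ref{lem:hex}.

For $\alpha=\infty$, use Lemma \ref{lem:hex} to choose $\delta$ with $|\omega_n|^2\ge2|\omega_1|^2$ on $\{h<-\frac32+4\delta\}$. Outside this set, $u\ge t_\delta+\delta A$. We have $-V'\ge\frac12a_cV$ on $[a_c-1,\infty)$, so \eqref{eq:tdelta} gives
\[
V(u)\le C_\delta\,\eps\,\e^{-\delta Aa_c/2}=o(\eps)\qquad\text{on }\{h\ge-\tfrac32+4\delta\}.
\]
Therefore $\lambda_n(V(u))\ge2\lambda_1(V(u))-o(\eps)=(2-o(1))\eps$.

By \eqref{eq:lambda}, $6\av f=\lambda_0+2\lambda_1+2\lambda_2+\lambda_3$. This gives the last inequality in \eqref{eq:gap}, after decreasing $c_1$.
\end{proof}

Since $(b_c/b)^2=\sigma/\sigma_c$, part (a) describes how the hexagons emerge. To leading order, the branch leaves the homogeneous state towards higher noise, turns at $Aa_c=\alpha_*$, and then returns towards lower noise. From now on we fix $\alpha_1>\alpha_*$ with $-\log Z(\alpha_1)>\gamma$, and we use the part of the branch beyond the turn.

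\begin{proposition}\label{prop:exist}
For small $\eps$ and every $\sigma\in(0,\sigma_h]$, there is a profile with $b=B/\sqrt\sigma$ and $Aa_c\ge\alpha_1$. A connected set of profiles joins it to the homogeneous state at $\sigma_c$. The numbers $a_*=\sqrt\sigma\,a$ and $A_*=\sqrt\sigma A$ satisfy \eqref{eq:amp} and $A_*\ge c/|\log\eps|$.
\end{proposition}

\begin{proof}
Every profile satisfies $b\ge a\ge A$, by $W_0\le0$ and \eqref{eq:tdelta} with $\delta=\frac14$. Take $A_2$ large in Lemma \ref{lem:cont}. The function $\min(b-B/\sqrt\sigma,\ Aa_c-\alpha_1)$ is negative where $A=0$ and positive where $A=A_2$. Hence it vanishes at some point of the connected set. There we cannot have $Aa_c=\alpha_1$, because Lemma \ref{lem:asym}(a) would then give $b<B/\sqrt{\sigma_h}$. So $b=B/\sqrt\sigma$ and $Aa_c>\alpha_1$.

Fix $\delta>0$. For small $\eps$ we have $t_\delta-3\delta A\le\min u\le a_c\le t_\delta+1$. Moreover $0\le F(u)-u\le1+u^-\le1+3\delta A$. As $A\le b$, it follows that
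\[
\big|a-\tfrac32A-a_c\big|+\big|b-(1-W_0)a\big|\le C(1+\delta b).
\]
Multiply by $\sqrt\sigma$, and use $\sqrt\sigma\,b=B$, $\sigma_h\to0$ and $\sqrt{\sigma_c}\,a_c\to a_0$. Since $\delta$ is arbitrary, this gives \eqref{eq:amp}. The lower bound on $A_*$ follows from \eqref{eq:amp} if $\sigma\le\sigma_c/4$, and from $A\ge\alpha_1/a_c$ otherwise.
\end{proof}

\section{Linear stability and the square torus}\label{sec:linear}

\subsection{Bloch wave estimate}

We state the estimate for a perturbed symbol, so that it applies both before and after the lattice is strained. In this subsection $V$ denotes a function of $x$.

\begin{proposition}\label{prop:bloch}
Given $c_1,C_1>0$, the following holds for small $\eps$. Let $K$ be real and even, with $\norme{K-K_0}_*\le\eps^2$. Let $V$ and $g\in C^1$ be real, even and $\Lambda$-periodic, with $0\le V\le1$. Assume that
\begin{gather}
\nabla g=K(D)\big[(1-V)\nabla g\big],\qquad \norme{\nabla g-\nabla h}_\infty\le C_1\sqrt\eps,\label{eq:H1}\\
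\av V\le C_1\sqrt\eps,\qquad \av{V|\nabla g|^2}\le C_1\eps,\label{eq:H2}\\
\av V\ge(1+c_1)\eps,\qquad \av{V|\omega|^2}\ge(1+c_1)\eps\norme\omega^2\quad\text{for }\omega\in\mathcal Y .\label{eq:H3}
\end{gather}
For $\xi\in\R^2$ and complex $\Lambda$-periodic $f\in L^2$, put
\[
Q_\xi(f)=\norme f^2-\sum_{q\in\Lambda^*}K(q+\xi)|\hat m(q)|^2,\qquad m=\sqrt{1-V}\,f .
\]
Then $Q_\xi$ is positive definite for $\xi\notin\Lambda^*$. The form $Q_0$ is non-negative, and it vanishes exactly on the functions $f^z=\sqrt{1-V}\,z\cdot\nabla g$, $z\in\mathbb C^2$. For even $f$ we have $Q_0(f)\ge c\eps\norme f^2$.
\end{proposition}

\begin{proof}
Shifting $\xi$ by an element of $\Lambda^*$ gives a unitarily equivalent form. So we may assume that either $|\xi|\le\xi_0$ or $\mathrm{dist}(\xi,\Lambda^*)\ge\xi_0$. The number $\xi_0\in(0,\frac12]$ is chosen in step iii), independently of $\eps$.

\smallskip\noindent\emph{i) The resonant modes.} If $|\xi|\le\xi_0$, let $S$ be the set of the six unit vectors of $\Lambda^*$. Otherwise let $S$ consist of one point $q\in\Lambda^*$ minimising $\big||q+\xi|-1\big|$. In both cases
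\begin{equation}\label{eq:off}
1-K(q+\xi)\ge c\qquad\text{for }q\notin S .
\end{equation}
In the first case this is clear, and $c$ does not depend on $\xi_0$. In the second case it suffices, by compactness, to show that $\xi+\Lambda^*$ cannot have two points on the unit circle when $\xi\notin\Lambda^*$. The difference of two such points lies in $\Lambda^*$, so it has length $1$, $\sqrt3$ or $2$. A vector of these lengths is a difference of unit vectors in exactly two, two and one ways respectively. For a vector of $\Lambda^*$, all of these representations use unit vectors of $\Lambda^*$. This would force $\xi\in\Lambda^*$.

\smallskip\noindent\emph{ii) Elimination of the other modes.} Write $m=m_S+m_\perp$, where $m_S$ collects the modes in $S$. Then
\[
Q_\xi(f)=E+\sum_{q\in S}\big(1-K(q+\xi)\big)|\hat m(q)|^2,
\qquad
E=\av{V|f|^2}+\sum_{q\notin S}\big(1-K(q+\xi)\big)|\hat m(q)|^2 .
\]
Let $J=\av{V|m_S|^2}$. Since $m_S=m-m_\perp$,
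\[
J=\av{\sqrt{V(1-V)}\,\overline{m_S}\ \sqrt V f}-\av{V\overline{m_S}\,m_\perp}.
\]
The Cauchy--Schwarz inequality yields
\[
J^2\le E\,\Big(\av{V(1-V)|m_S|^2}+\sum_{q\notin S}\frac{|\widehat{Vm_S}(q)|^2}{1-K(q+\xi)}\Big).
\]
By \eqref{eq:off}, $1/(1-K)\le1+C|K|$ in this sum. Also $\sum_q|K(q+\xi)|\le C$ and $|\widehat{Vm_S}(q)|^2\le\av VJ$. By Parseval's identity, the bracket is therefore at most $J(1+C\av V)$. Thus
\[
J\le(1+C\sqrt\eps)\,E .
\]
Now suppose that $J\ge(1+c_1)\eps\norme{m_S}^2$. As $K\le1+\eps+C\eps^2$, we get $Q_\xi(f)\ge cE$. Using $\norme f^2=\av{V|f|^2}+\norme{m_S}^2+\norme{m_\perp}^2$, we conclude that
\begin{equation}\label{eq:coer}
Q_\xi(f)\ge c\big(\eps\norme f^2+\norme{m_\perp}^2\big).
\end{equation}
If $S$ is a single point, then $J=\av V\norme{m_S}^2$, and \eqref{eq:coer} holds for all $f$ by \eqref{eq:H3}. This settles the case $\mathrm{dist}(\xi,\Lambda^*)\ge\xi_0$. For $\xi=0$, the bound \eqref{eq:coer} holds whenever $m_S\in\mathcal Y$, and in particular for even $f$.

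\smallskip\noindent\emph{iii) Long waves.} Let $|\xi|\le\xi_0$, and let $m^z=(1-V)\,z\cdot\nabla g$. By \eqref{eq:H2}, $\av{V|\nabla g|}\le C\eps^{3/4}$. By \eqref{eq:H1}, $(1-K(D))m^z=-Vz\cdot\nabla g$. Hence
\begin{equation}\label{eq:mz}
\norme{m^z_S-z\cdot\nabla h}\le C\sqrt\eps\,|z|,\qquad |\widehat{m^z}(q)|\le C\eps^{3/4}|z|\quad\text{for }q\notin S .
\end{equation}
By the first bound, every $f$ can be written as $f=f^z+f'$, where $m'=\sqrt{1-V}f'$ satisfies $m'_S\in\mathcal Y$. By \eqref{eq:H1}, $f^z$ lies in the kernel of the operator associated with $Q_0$. So
\begin{equation}\label{eq:Q0}
Q_0(f)=Q_0(f')\ge c\big(\eps\norme{f'}^2+\norme{m'_\perp}^2\big),
\end{equation}
which proves the claims about $Q_0$. It remains to bound from below
\[
Q_\xi(f)-Q_0(f)=\sum_q\big(K(q)-K(q+\xi)\big)\,\big|\widehat{m^z}(q)+\widehat{m'}(q)\big|^2 .
\]
The function $m^z$ is odd, so $|\widehat{m^z}(q)|$ is even in $q$. In the terms quadratic in $z$ we may therefore replace $K(q)-K(q+\xi)$ by $K(q)-\frac12K(q+\xi)-\frac12K(q-\xi)$, which is $O\big(|\xi|^2(1+|q|)^{-5/2}\big)$. By \eqref{eq:mz}, the modes $q\notin S$ contribute at least
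\begin{equation}\label{eq:e1}
-C\big(\eps^{3/2}|\xi|^2|z|^2+\eps^{3/4}|\xi||z|\,\norme{m'_\perp}+|\xi|\,\norme{m'_\perp}^2\big).
\end{equation}
On $S$ we split $K=K_0+(K-K_0)$. By the same symmetry, $K-K_0$ contributes at least
\begin{equation}\label{eq:e2}
-C\eps^2\big(|\xi|^2|z|^2+\norme{f'}^2\big).
\end{equation}

For $q\in S$ let $d_q=K_0(q)-K_0(q+\xi)$. Assumption \ref{as} gives $c(|q+\xi|^2-1)^2\le d_q\le C|\xi|^2$, and hence $d_q+d_{-q}\ge c(q\cdot\xi)^2$. A non-zero vector is orthogonal to at most one of $k_1,k_2,k_3$, so
\[
\sum_{j=1}^3(k_j\cdot\xi)^2|k_j\cdot z|^2\ge c|\xi|^2|z|^2 .
\]
With \eqref{eq:mz}, this gives $\sum_Sd_q|\widehat{m^z}(q)|^2\ge c|\xi|^2|z|^2$. Because $d_q\ge0$, we may keep only a fraction $\eps$ of the contribution of $K_0$:
\begin{equation}\label{eq:e3}
\sum_Sd_q|\hat m(q)|^2\ge\eps\sum_Sd_q\Big(\tfrac12|\widehat{m^z}(q)|^2-|\widehat{m'}(q)|^2\Big)\ge\eps\big(c|\xi|^2|z|^2-C|\xi|^2\norme{f'}^2\big).
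\end{equation}
The constants in \eqref{eq:Q0}--\eqref{eq:e3} do not depend on $\xi_0$. Add these four bounds, and apply Young's inequality to the middle term of \eqref{eq:e1}. Choosing first $\xi_0$ and then $\eps$ small, we obtain
\[
Q_\xi(f)\ge c\eps\big(\norme{f'}^2+|\xi|^2|z|^2\big).\qedhere
\]
\end{proof}

By Lemmas \ref{lem:cont} and \ref{lem:asym}, the proposition applies to the profiles of Proposition \ref{prop:exist}, with $K=K_0$ and the weight $V(u)$.

\subsection{Fitting the hexagons on the square torus}

Given a rotation $\mathcal O$, define $T$ by letting $Tk_1$ and $Tk_2$ be points of $\frac{2\pi}L\Z^2$ nearest to $\mathcal Ok_1$ and $\mathcal Ok_2$. Then $|T-\mathcal O|\le C/L$, and $f(T^\top x)$ is a function on $\T^2$ for every $\Lambda$-periodic $f$. On such functions, convolution with $W_{(r)}$ acts as $K(D)$, where
\[
K(k)=K_0(Tk)\cdot\frac14\sum_\beta\cos(re_\beta\cdot Tk).
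\]
This symbol is real and even, and $K(0)=W_0$. Its derivatives of order at most two are uniformly $O((1+|k|)^{-3})$, and they converge locally uniformly to those of $K_0$ as $L\to\infty$ and $r\to0$. Hence $\varsigma=\norme{K-K_0}_*\to0$ in this limit, uniformly in $\mathcal O$.

\begin{proposition}\label{prop:torus}
Fix a small $\eps$, and let $u=a+Ag$ be a profile given by Proposition \ref{prop:exist}. If $\varsigma$ is small enough, independently of $\sigma$, then the equation $\tilde u=K(D)F(\tilde u)+b$ has an even $\Lambda$-periodic solution $\tilde u=u+A\eta$. As $\varsigma\to0$,
\begin{equation}\label{eq:close}
\norme\eta_{C^2}+\norme{V(\tilde u)-V(u)}_{L^1}\to0\qquad\text{uniformly in }\sigma .
\end{equation}
The function $u_*(x)=\sqrt\sigma\,\tilde u(T^\top x)$ satisfies the hypotheses of Theorem \ref{thm:dyn}, with a two-dimensional kernel.
\end{proposition}

\begin{proof}
Let $\mathcal N(\eta)=A^{-1}\big(F(u+A\eta)-F(a)\big)$, so that $|\mathcal N(\eta)|\le|g+\eta|$. As $K(0)=K_0(0)$, the equation for $\tilde u$ reads
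\begin{equation}\label{eq:eta}
\eta=K(D)\mathcal N(\eta)-K_0(D)\mathcal N(0).
\end{equation}
We rewrite it as
\[
\big(I-K_0(D)F'(u)\big)\eta=(K-K_0)(D)\,\mathcal N(\eta)+K_0(D)\big[\mathcal N(\eta)-\mathcal N(0)-F'(u)\eta\big].
\]
On even continuous functions, the operator on the left has the inverse
\[
I+K_0(D)\sqrt{F'}\,\big(I-\sqrt{F'}K_0(D)\sqrt{F'}\big)^{-1}\sqrt{F'},\qquad F'=F'(u),
\]
whose norm is at most $C/\eps$ by Proposition \ref{prop:bloch}. Next, $F''$ is a probability measure. So for $\norme\eta_\infty\le\delta\le1$, \eqref{eq:strip} gives
\begin{equation}\label{eq:mod}
\norme{F'(u+A\eta)-F'(u)}_{L^1}\le\int_\R\av{\mathbf 1_{\{|u-t|\le A\delta\}}}F''(\mathrm dt)\le C\sqrt\delta .
\end{equation}
On this ball, the right-hand side of the rewritten equation is therefore Lipschitz in $C^0$ with constant $C(\varsigma+\sqrt\delta)$, and it is $O(\varsigma)$ at $\eta=0$. For $\varsigma$ small in terms of $\eps$, the contraction principle yields a solution with $\norme\eta_\infty\le C\varsigma/\eps$.

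By \eqref{eq:eta}, $\eta\to0$ in $H^{5/2}\subset C^1$. Then $\nabla\mathcal N(\eta)=F'(\tilde u)\nabla(g+\eta)$ tends to $\nabla\mathcal N(0)$ in $L^2$, by \eqref{eq:mod}. Using \eqref{eq:eta} again, $\eta\to0$ in $H^{7/2}\subset C^2$. All these bounds are independent of $\sigma$, which proves \eqref{eq:close}.

By \eqref{eq:close}, the triple $K$, $V(\tilde u)$, $g+\eta$ satisfies \eqref{eq:H1}--\eqref{eq:H3} with constants $c_1/2$ and $2C_1$. Decompose $L^2(\T^2)$ according to the cosets of $T\Lambda^*$ in $\frac{2\pi}L\Z^2$. The summands consist of the functions $\e^{iT\xi\cdot x}f(T^\top x)$ and are invariant under $\mathcal H$. The quadratic form of $\mathcal H$ on such a function is $L^2Q_\xi(f)$, and $\xi\in\Lambda^*$ only for the trivial coset. Proposition \ref{prop:bloch} thus gives the required properties of $\mathcal H$.

Finally, $g+\eta$ is $C^2$-close to $h$. Its critical points are therefore non-degenerate, and its saddle values are close to $-1$. By \eqref{eq:tdelta} with $\delta=\frac18$ we have $a>\frac54A$, so $u_*>0$ at the saddles and maxima. Every zero of $u_*$ is thus a regular point or a non-degenerate minimum. In two dimensions this implies \eqref{eq:level}.
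\end{proof}

\subsection{Stripes and squares}

When $L\in2\pi\mathbb N$, the stripes and simple squares of \cite{CRS1} bifurcate at $\sigma_c$. They are described by the construction of Section \ref{sec:branch} with $h$ replaced by $\cos x_1$ or by $\cos x_1+\cos x_2$, where a symmetric function is now one with all the symmetries of the new $h$. For these patterns the comparison of weighted averages has the opposite outcome.

\begin{proposition}\label{prop:squares}
Let $\alpha_0>0$ and $r=0$. If $\eps$ is small and $L\in2\pi\mathbb N$ is large in terms of $\eps$, then $\mathcal H$ has a negative eigenvalue at every stripe or square profile with $Aa_c\ge\alpha_0$.
\end{proposition}

\begin{proof}
In Section \ref{sec:branch}, replace $\frac32$ by $\av{|\nabla h|^2}$ in \eqref{eq:ampl}, and $-\frac32$ by $\min h$. For stripes, the exponent $\frac12$ in \eqref{eq:morse} becomes $\frac13$. Writing $V=V(u)$, we obtain $\av V\to0$ and $2\av{V\sin^2x_1}\sim\eps$. We also obtain the dichotomy of Lemma \ref{lem:asym}. Along subsequences, either $V/\eps$ converges to a multiple of $\e^{-\alpha h}$ with $\alpha\ge\alpha_0$, or $V=o(\eps)$ away from the minima of $h$.

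In both cases $\limsup\av{V(1+\cos x_1)}/\eps<1$. In the first case this follows from $1+\cos x_1-2\sin^2x_1=\partial_1[\sin x_1(1+\cos x_1)]$, which gives
\[
\av{\e^{-\alpha h}(1+\cos x_1-2\sin^2x_1)}=-\alpha\av{\e^{-\alpha h}\sin^2x_1\,(1+\cos x_1)}<0 .
\]
In the second case it follows from $(1+\cos x_1)/(2\sin^2x_1)\to\frac14$ as $x_1\to\pi$.

Take $\omega=1+\e^{ix_1}$ and $\xi=(-\frac12,\frac{\sqrt3}2)$, so that $K_0(D+\xi)\omega=\omega/(1-\eps)$. Let $J=\av{V|\omega|^2}=2\av{V(1+\cos x_1)}$. Define $Q_\xi$ as before, with $K=K_0$ and the lattice $\Z^2$. Expanding the square gives
\[
Q_\xi\big(\sqrt{1-V}\,\omega\big)=\frac{1+\eps}{1-\eps}J-\frac{2\eps}{1-\eps}+O\big(\av VJ\big)\le-c\eps .
\]
The left-hand side is Lipschitz in $\xi$, uniformly over the profiles. It stays negative when $\xi$ is replaced by a nearest point of $\frac{2\pi}L\Z^2$.
\end{proof}

\section{Dynamics of the four component model}\label{sec:dyn}

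We return to the original units. Until Section \ref{sec:end} we work under the hypotheses of Theorem \ref{thm:dyn}, and constants may depend on all the parameters. Since $W\in H^1$ and $F$ is Lipschitz, two applications of \eqref{eq:stat} show that $u_*$ and $U$ are $C^2$. We write $\phi_*=\Phi(u_*)$, $\mu_*=\mu_{\phi_*}$ and $P_*=P_{\phi_*}$. We treat the case of a two-dimensional kernel. If the kernel is trivial, the same proof applies with $\Pi$, $\mathsf z$ and $G$ set to zero.

\subsection{The equation for the distribution functions}

Let $P^\beta(x,s,t)=\int_s^\infty\rho^\beta$ and $p^\beta=P^\beta-P_*$. We work in $\mathcal X=L^1(\T^2\times\R_+)^4$, normed so that $\norme p_{\mathcal X}=\dist(\rho,\rho_*)$. The perturbation of the recurrent input is
\[
\eta[p]=\frac14\sum_\beta W^\beta\ast\int_0^\infty p^\beta\diff s,\qquad \norme{\eta[p]}_\infty\le C\norme p_{\mathcal X}.
\]
Integrating \eqref{eq:four} over $(s,\infty)$ gives
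\begin{equation}\label{eq:p}
\partial_tp^\beta=\mathcal A_{\phi_*(x)}\,p^\beta+(\Phi^\beta-\phi_*)\rho^\beta,\qquad p^\beta|_{s=0}=0,
\end{equation}
where $\mathcal A_\phi=\sigma\partial_s^2+(s-\phi)\partial_s$ with the Dirichlet condition.

\begin{lemma}\label{lem:ou}
The operator $\mathcal A_\phi$ generates a strongly continuous semigroup on $L^1(\R_+)$, with
\[
\norme{\e^{t\mathcal A_\phi}p}_{L^1}\le\e^{-t}\norme p_{L^1},\qquad
\norme{\partial_s\e^{t\mathcal A_\phi}p}_{L^1}\le(\pi\sigma t)^{-1/2}\norme p_{L^1}.
\]
There is a probability measure $\pi_\phi$ on $[1,\infty)$ such that $\int_0^\infty\e^{t\mathcal A_\phi}\mu_\phi\diff s=\int\e^{-\lambda t}\pi_\phi(\mathrm d\lambda)$. Finally, for $p$ in the domain of $\mathcal A_\phi$,
\begin{equation}\label{eq:dual}
\mathcal A_\phi(\vartheta_\phi\mu_\phi)=-\mu_\phi,\qquad \int_0^\infty\vartheta_\phi\,\mathcal A_\phi p\diff s=-\int_0^\infty p\diff s .
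\end{equation}
\end{lemma}

\begin{proof}
We have $(\mathcal A_\phi+1)p=\sigma p''+((s-\phi)p)'$. This is the forward operator of the Ornstein--Uhlenbeck process killed at $0$. It generates contractions on $L^1$, and it is self-adjoint and non-positive on $L^2(\mu_\phi^{-1}\mathrm ds)$. In the latter space $\mu_\phi$ is a unit vector, and we take for $\pi_\phi$ its spectral measure for $-\mathcal A_\phi$.

For the smoothing bound it suffices, by linearity and density, to take $p=\mathbf 1_{[y,y']}$. Then $-\partial_s\e^{t\mathcal A_\phi}p$ is the difference of the laws of the reflected processes started at $y'$ and at $y$. Drive these processes by opposite Brownian motions until they meet, as in \cite{LR}. Both the drift and the reflection reduce their distance. The distance is thus dominated by a Brownian motion of variance $8\sigma t$ started at $y'-y$. The probability that they have not met by time $t$ is at most $(y'-y)/(2\sqrt{\pi\sigma t})$, and the bound follows.

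The first identity in \eqref{eq:dual} is the derivative in $\phi$ of $\sigma P_\phi''+(s-\phi)P_\phi'=0$. For the second, $\mathcal M''=y\mathcal M'+\mathcal M$ shows that the bounded function $\vartheta_\phi$ solves the adjoint problem $\sigma\vartheta''-((s-\phi)\vartheta)'=-1$, $\vartheta(0)=0$.
\end{proof}

Let $\mathcal A$ be the generator on $\mathcal X$ that acts as $\mathcal A_{\phi_*(x)}$ for each $x$ and $\beta$. Define
\[
\mathcal L=\mathcal A+\mathcal K,\qquad (\mathcal Kp)^\beta=\Phi'(u_*)\,\eta[p]\,\mu_*,\qquad (\mathcal Sv)^\beta=\Phi'(u_*)\,(e_\beta\cdot v)\,\mu_* .
\]

\begin{lemma}\label{lem:quad}
Fix $t_*>0$, and let $d=\norme{p(0)}_{\mathcal X}+\norme v_\infty$. For $0\le t\le t_*$ we have $\norme{p(t)}_{\mathcal X}\le Cd$ and
\[
\Big\lVert p(t)-\e^{t\mathcal L}p(0)-\int_0^t\e^{(t-t')\mathcal L}\mathcal Sv(t')\diff t'\Big\rVert_{\mathcal X}\le Cd^2 .
\]
Moreover, $\norme{P_*(\cdot-y)-P_*+y\cdot\nabla_xP_*}_{\mathcal X}\le C|y|^2$ for $y\in\R^2$.
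\end{lemma}

\begin{proof}
We have $\norme{\Phi^\beta-\phi_*}_\infty\le C(\norme p_{\mathcal X}+|v|)$, and $\rho^\beta$ has mass one. Duhamel's formula for \eqref{eq:p} and Gronwall's lemma give $\norme{p(t)}_{\mathcal X}\le Cd$. The smoothing bound, used in the same formula, gives
\[
\norme{\rho(t)-\mu_*}_{\mathcal X}=\norme{\partial_sp(t)}_{\mathcal X}\le Ct^{-1/2}d .
\]
For a bounded function $f$, the kink of $\Phi$ can affect $\Phi(u_*+f)$ only on $\{|u_*|\le\norme f_\infty\}$. Hence, by \eqref{eq:level},
\begin{equation}\label{eq:kink}
\norme{\Phi(u_*+f)-\Phi(u_*)-\Phi'(u_*)f}_{L^1(\T^2)}\le C\norme f_\infty^2 .
\end{equation}
Now $p$ is a mild solution of $\partial_tp=\mathcal Lp+\mathcal Sv+\mathcal R$, where
\[
\mathcal R^\beta=\big[\Phi^\beta-\phi_*-\Phi'(u_*)(\eta[p]+e_\beta\cdot v)\big]\mu_*+(\Phi^\beta-\phi_*)(\rho^\beta-\mu_*).
\]
The previous bounds give $\norme{\mathcal R(t)}_{\mathcal X}\le Ct^{-1/2}d^2$, which is integrable in time. The last claim follows from \eqref{eq:kink}, from $u_*\in C^2$, and from the smoothness of $\phi\mapsto P_\phi\in L^1(\R_+)$.
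\end{proof}

\subsection{Spectrum of the linearised system}

Define a bounded linear map $\mathsf z:\mathcal X\to\R^2$, which will measure the displacement of the pattern, by
\[
\mathsf z(p)=-\mathsf M^{-1}\ell(p),\qquad
\ell(p)=\frac14\sum_\beta\int_{\T^2}\int_0^\infty\nabla U(x+re_\beta)\,\vartheta_{\phi_*(x)}(s)\,p^\beta(x,s)\diff s\diff x .
\]
The matrix $\mathsf M$ is positive definite, because $\Gamma>0$ wherever $F'>0$. By \eqref{eq:theta}, the kernel of $\ell$ is Lipschitz in $x$, uniformly in $s$. Hence
\begin{equation}\label{eq:zlip}
|\mathsf z(p(\cdot+y))-\mathsf z(p)|\le C|y|\,\norme p_{\mathcal X}.
\end{equation}
We have $\frac14\sum_\beta\nabla U(\cdot+re_\beta)=\nabla u_*$ and $\nabla_xP_*=\Phi'(u_*)\,\vartheta_{\phi_*}\mu_*\nabla u_*$. Together with \eqref{eq:G}, these give
\begin{equation}\label{eq:zG}
\mathsf z(-y\cdot\nabla_xP_*)=y,\qquad \mathsf z(\mathcal Sv)=Gv .
\end{equation}

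\begin{lemma}\label{lem:spec}
The projection $\Pi p=-\mathsf z(p)\cdot\nabla_xP_*$ satisfies $\Pi\e^{t\mathcal L}=\e^{t\mathcal L}\Pi=\Pi$. The norm of $\e^{t\mathcal L}(I-\Pi)$ decays exponentially.
\end{lemma}

\begin{proof}
We have $\norme{\e^{t\mathcal A}}\le\e^{-t}$, and $\mathcal K$ is compact because $W$ is continuous. By Theorem \ref{thm:EN}, it suffices to study the eigenvalues $\zeta$ of $\mathcal L$ with $\mathrm{Re}\,\zeta\ge0$.

Let $p$ be an eigenvector and $\eta=\eta[p]$. Then $p=(\zeta-\mathcal A)^{-1}\mathcal Kp$, so $\Phi'(u_*)\eta\not\equiv0$. Lemma \ref{lem:ou} gives
\begin{equation}\label{eq:char}
\eta=W_{(r)}\ast(\chi_\zeta\eta),\qquad \chi_\zeta(x)=\Phi'(u_*(x))\int\frac{\pi_{\phi_*(x)}(\mathrm d\lambda)}{\zeta+\lambda},\qquad \chi_0=F'(u_*).
\end{equation}
Pair this equation with $\chi_\zeta\eta$. Since $W_{(r)}$ is real and even, $\int\chi_\zeta|\eta|^2$ is real. Wherever $\Phi'(u_*)>0$, the number $\mathrm{Im}\,\chi_\zeta$ has the sign of $-\mathrm{Im}\,\zeta$. Hence $\zeta$ is real. Put $f=\chi_\zeta\eta/\sqrt{\chi_0}$ on $\{\chi_0>0\}$ and $f=0$ elsewhere. Then
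\[
0\le\int\bar f\,\mathcal Hf=\int_{\{\chi_0>0\}}\chi_\zeta\Big(\frac{\chi_\zeta}{\chi_0}-1\Big)|\eta|^2 .
\]
The right-hand side is negative if $\zeta>0$. So $\zeta=0$ and $f\in\ker\mathcal H$. This gives $\eta=y\cdot\nabla u_*$ for some $y\in\mathbb C^2$, and then $p=y\cdot\nabla_xP_*$ by \eqref{eq:dual}. Conversely, these functions belong to $\ker\mathcal L$.

For $p$ in the domain of $\mathcal L$, \eqref{eq:dual} and the evenness of $W$ yield
\[
\ell(\mathcal Ap)=-\int_{\T^2}\nabla\big(F(u_*)\big)\,\eta[p],\qquad
\ell(\mathcal Kp)=\int_{\T^2}F'(u_*)\nabla u_*\,\eta[p].
\]
So $\mathsf z$ vanishes on the range of $\mathcal L$. By \eqref{eq:zG}, it is injective on $\ker\mathcal L$. The eigenvalue $0$ is therefore semisimple, and its spectral projection is $\Pi$.
\end{proof}

\begin{remark}
If $\mathcal H$ has a negative eigenvalue, then $\mathcal L$ has a positive one. Indeed, the top of the spectrum of the compact operator $\sqrt{\chi_\zeta}\,W_{(r)}\ast(\sqrt{\chi_\zeta}\,\cdot)$ is continuous in $\zeta\ge0$. It exceeds $1$ at $\zeta=0$ and tends to $0$ at infinity. So \eqref{eq:char} has a non-trivial solution for some $\zeta>0$. In particular, the states of Proposition \ref{prop:squares} are linearly unstable.
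\end{remark}

\subsection{Proof of Theorem \ref{thm:dyn}}

Choose $t_*$ with $\norme{\e^{t_*\mathcal L}(I-\Pi)}\le\frac14$. We recentre the solution at the times $nt_*$, using the invariance of \eqref{eq:four} under translations in $x$. Let $z_0=0$. Given $z_n$, define
\[
p_n=P(\cdot+z_n,\cdot,nt_*)-P_*,\quad d_n=\norme{p_n}_{\mathcal X},\quad
y_n=\mathsf z(p_n)+G\int_{nt_*}^{(n+1)t_*}v,\quad z_{n+1}=z_n+y_n .
\]
Then $|y_n|\le C(d_n+\delta)$. By Lemmas \ref{lem:quad} and \ref{lem:spec} and by \eqref{eq:zG},
\begin{align*}
P(\cdot+z_n,\cdot,(n+1)t_*)&=P_*-y_n\cdot\nabla_xP_*+p_n'+O\big((d_n+\delta)^2\big)\\
&=P_*(\cdot-y_n)+p_n'+O\big((d_n+\delta)^2\big),
\end{align*}
where $\mathsf z(p_n')=0$ and $\norme{p'_n}_{\mathcal X}\le\frac14d_n+C\delta$. Thus $p_{n+1}=p_n'(\cdot+y_n)+O((d_n+\delta)^2)$. With \eqref{eq:zlip}, we obtain
\[
d_{n+1}\le\tfrac14d_n+C\delta+C(d_n+\delta)^2,\qquad |\mathsf z(p_{n+1})|\le C(d_n+\delta)^2 .
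\]
If $\delta_*$ is small, induction gives $d_n\le2^{-n}d_0+C\delta$. Summing the second inequality, we find
\[
|z_n-GX(nt_*)|\le\sum_{j<n}|\mathsf z(p_j)|\le C(d_0+n\delta^2).
\]
Set $z(t)=z_n$ on $[nt_*,(n+1)t_*)$. Both estimates of the theorem now follow, using the first bound of Lemma \ref{lem:quad} on each of these intervals. If $v=0$, then $|y_n|\le C2^{-n}d_0$, and $z(t)$ can be replaced by $\lim z_n$. \qed

\subsection{Proof of the main theorem}\label{sec:end}

Part (i) follows from Propositions \ref{prop:exist} and \ref{prop:torus}, with $\psi_*=\psi+\eta$. Part (ii) follows from Proposition \ref{prop:torus} and Theorem \ref{thm:dyn}. So does the estimate in (iv), because $\rho_*$ and $\Phi(u_*)$ are Lipschitz under translations and $\norme{\eta[p]}_\infty\le C\norme p_{\mathcal X}$.

For (iii), let $\sigma_c<\sigma\le\sigma_h$. The homogeneous input is a positive constant, so \eqref{eq:level} holds, and $F'<1-\eps$ there. The symbol of $W_{(r)}$ is $K_0(k)$ times an average of cosines. This average can be negative only for $|k|\ge\pi/(2r)$, where $|K_0|<1$ if $r_0$ is small. So the symbol is at most $1/(1-\eps)$. Hence $\mathcal H$ is positive definite, and Theorem \ref{thm:dyn} applies.

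It remains to compute the gain. Let $u$ be the planar profile in the original units. Pairing opposite directions $e_\beta$ in \eqref{eq:G} produces difference quotients of $\nabla U$. The proof of \eqref{eq:close}, applied to the symbol $K_0(T\,\cdot)$, shows that $U$ converges in $C^2$ to $u-B$ in the variable $T^\top x$. By hexagonal symmetry, the limiting matrices are scalar. Thus $L^{-2}\mathsf M\to\frac12\av{\Gamma(u)|\nabla u|^2}I$ and $L^{-2}\mathsf MG/r\to-\frac14\av{F'(u)\Delta u}I$. This gives $G/r\to G_0I$, with
\begin{equation}\label{eq:G0}
G_0=\frac{\av{V(u)\Delta u}}{2\av{\Gamma(u)|\nabla u|^2}} .
\end{equation}
The numerator equals $\int\av{\mathbf 1_{\{u<t\}}\Delta u}F''(\mathrm dt)$. By the divergence theorem, the integrand is positive at the regular values $t$ in the range of $u$, and by continuity it is non-negative everywhere. Since $F''$ has a positive density on $(0,\infty)$, we get $G_0>0$.

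Finally let $\sigma\ge\theta\sigma_c$, and measure the input in units of $\sqrt\sigma$ again. This multiplies the quotient \eqref{eq:G0} by $\sqrt\sigma$. Now $A\le b\le Ca_c$, so $u\le\min u+1$ on a disc of radius $c/a_c$. By \eqref{eq:morse}, the integral of $|\nabla h|^2$ over this disc is at least $ca_c^{-4}$. Hence $V(\min u+1)\le Ca_c^4\eps$, and \eqref{eq:tail} gives $\min u\ge a_c-2$ for small $\eps$.

Again by \eqref{eq:tail}, $V+|V'|=o(\eps)$ on $[a_c+1,\infty)$, while $-V'\sim a_cV$ on $[a_c-2,a_c+1]$. With \eqref{eq:basic}, this yields
\[
\av{V(u)\Delta u}=-\av{V'(u)|\nabla u|^2}\sim a_c\av{V(u)|\nabla u|^2}\sim\tfrac32\,a_c\,\eps A^2 .
\]
By \eqref{eq:theta} and Jensen's inequality, $(1-V)^2\le\Gamma\le1$. So $\av{\Gamma(u)|\nabla u|^2}\sim\frac32A^2$. We conclude that $\sqrt\sigma\,G_0\sim\eps a_c/2$, which is \eqref{eq:G0asym}. \qed

\begin{remark}[The noiseless network]\label{rem:zero}
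For $\sigma=0$ the means solve $\partial_t\bar\rho^\beta=-\bar\rho^\beta+\Phi^\beta$, which is the continuum form of the network of \cite{BF}. Parts {\rm(i)} and {\rm(ii)} and the estimate in {\rm(iv)} hold for this system, with the $L^1$ distance between the means in place of $\dist$.

To see this, let $\sigma\to0$ in Proposition \ref{prop:exist}. Along a subsequence, $(a_*,A_*,\psi)$ converges in $\R^2\times C^2$, and the limit of $A_*$ is positive. By \eqref{eq:strip}, $V(u)\to\mathbf 1_{\{u<0\}}$ in $L^1$. So \eqref{eq:basic}, \eqref{eq:gap} and $a_*\ge\frac54A_*$ persist, and the proof of Proposition \ref{prop:torus} applies with $F=\Phi$. The proof of Theorem \ref{thm:dyn} applies with the variable $s$ removed: take $\mathcal X=L^1(\T^2)^4$, $\mathcal A=-I$, $P_\phi=\phi$, $\pi_\phi=\delta_1$ and $\Gamma=F'$, and replace $\rho^\beta$, $\mu_\phi$ and $\vartheta_\phi$ by $1$. The second term of $\mathcal R$ then vanishes.
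\end{remark}

\section{Perspectives}\label{sec:persp}

Two scenarios for the appearance of hexagons were proposed in \cite{CRS1}: a secondary bifurcation, or a direct bifurcation from the homogeneous state. In the plane, Proposition \ref{prop:exist} shows that the hexagonal branch is attached directly to the homogeneous state. The stable states found here lie beyond its turning region, at a positive distance from that state, and they persist on the square torus. We have not determined how the strain reconnects the small-amplitude end of the branch to the square patterns.

The main restriction of our result is that $\eps$ is small and $L$ is large. The parameters used in the simulations of \cite{CHS,CRS1} are not covered. The dependence of the spacing on the noise may well be different there, since \cite{CHS} reports a spacing that decreases with $\sigma$. Theorem \ref{thm:dyn} and formula \eqref{eq:G} carry no such restriction. For any given parameters, they reduce stability and path integration to properties of $u_*$ and of the self-adjoint operator $\mathcal H$, which might be checked by a computer-assisted proof.

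Our stability statements are local. We do not describe the basin of attraction of the hexagons, and we do not exclude other stable patterns. It also remains to compare the integration error in Main Theorem \ref{thm:main} with the random drift of the pattern in a network with finitely many neurons.

\begin{thebibliography}{99}\small
\bibitem{BF} Y. Burak and I. R. Fiete. Accurate path integration in continuous attractor network models of grid cells. \emph{PLoS Comput. Biol.}, 5:e1000291, 2009.
\bibitem{Busse} F. H. Busse. The stability of finite amplitude cellular convection and its relation to an extremum principle. \emph{J. Fluid Mech.}, 30, 1967.
\bibitem{BG} E. Buzano and M. Golubitsky. Bifurcation on the hexagonal lattice and the planar B\'enard problem. \emph{Phil. Trans. R. Soc. Lond. A}, 308, 1983.
\bibitem{CCS} J. A. Carrillo, A. Clini, and S. Solem. The mean field limit of stochastic differential equation systems modelling grid cells. arXiv:2112.06213.
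\bibitem{CGPS} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis, and A. Schlichting. Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus. \emph{Arch. Ration. Mech. Anal.}, 235, 2020.
\bibitem{CHS} J. A. Carrillo, H. Holden, and S. Solem. Noise-driven bifurcations in a neural field system modelling networks of grid cells. arXiv:2109.07936.
\bibitem{CR} J. A. Carrillo and P. Roux. Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory. arXiv:2501.06015.
\bibitem{CRS1} J. A. Carrillo, P. Roux, and S. Solem. Noise-driven bifurcations in a nonlinear Fokker--Planck system describing stochastic neural fields. arXiv:2205.11968.
\bibitem{CRS2} J. A. Carrillo, P. Roux, and S. Solem. Well-posedness and stability of a stochastic neural field in the form of a partial differential equation. arXiv:2307.08077.
\bibitem{Cormier} Q. Cormier. On the stability of the invariant probability measures of McKean--Vlasov equations. arXiv:2201.11612.
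\bibitem{Couey} J. J. Couey et al. Recurrent inhibitory circuitry as a mechanism for grid formation. \emph{Nat. Neurosci.}, 16, 2013.
\bibitem{DSS} B. Dionne, M. Silber, and A. C. Skeldon. Stability results for steady, spatially periodic planforms. \emph{Nonlinearity}, 10, 1997.
\bibitem{DSSS} A. Doelman, B. Sandstede, A. Scheel, and G. Schneider. Propagation of hexagonal patterns near onset. \emph{European J. Appl. Math.}, 14, 2003.
\bibitem{Dordek} Y. Dordek, D. Soudry, R. Meir, and D. Derdikman. Extracting grid cell characteristics from place cell inputs using non-negative principal component analysis. \emph{eLife}, 5, 2016.
\bibitem{EN} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
\bibitem{EC} G. B. Ermentrout and J. D. Cowan. A mathematical theory of visual hallucination patterns. \emph{Biol. Cybern.}, 34, 1979.
\bibitem{FWW} C. C. A. Fung, K. Y. M. Wong, and S. Wu. Dynamics of neural networks with continuous attractors. arXiv:0801.4461.
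\bibitem{Hafting} T. Hafting, M. Fyhn, S. Molden, M.-B. Moser, and E. I. Moser. Microstructure of a spatial map in the entorhinal cortex. \emph{Nature}, 436, 2005.
\bibitem{LS} J. Leray and J. Schauder. Topologie et \'equations fonctionnelles. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 51, 1934.
\bibitem{LR} T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.}, 14, 1986.
\bibitem{ML} M. M. Monsalve-Mercado and C. Leibold. Hippocampal spike-timing correlations lead to hexagonal grid fields. arXiv:1706.06914.
\bibitem{Sorscher} B. Sorscher, G. C. Mel, S. Ganguli, and S. A. Ocko. A unified theory for the origin of grid cells through the lens of pattern formation. \emph{Adv. Neural Inf. Process. Syst.}, 32, 2019.
\bibitem{WK} R. Wang and L. Kang. Multiple bumps can enhance robustness to noise in continuous attractor networks. \emph{PLoS Comput. Biol.}, 18, 2022.
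\end{thebibliography}

\appendix

\section{General results used in the proofs}

The first result is the continuation theorem of Leray and Schauder \cite{LS}, in a case where the degree equals one.

\begin{theorem}\label{thm:LS}
Let $\mathcal B$ be a closed ball in a Banach space. Let $\mathcal T$ be a continuous map from $[0,A_2]\times\mathcal B$ to the interior of $\mathcal B$, with relatively compact range. Then $\{(A,\psi):\mathcal T(A,\psi)=\psi\}$ contains a connected set that meets both $\{0\}\times\mathcal B$ and $\{A_2\}\times\mathcal B$.
\end{theorem}

The second combines the invariance of the essential growth bound under compact perturbations with the structure of quasi-compact semigroups \cite[Sections IV.2 and V.3]{EN}.

\begin{theorem}\label{thm:EN}
Let $\mathcal A$ generate a strongly continuous semigroup on a Banach space, with $\norme{\e^{t\mathcal A}}\le\e^{-t}$. Let $\mathcal K$ be compact and $\mathcal L=\mathcal A+\mathcal K$. Then the spectrum of $\mathcal L$ in $\{\mathrm{Re}\,\zeta\ge0\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. If $\Pi$ is the corresponding spectral projection, then $\norme{\e^{t\mathcal L}(I-\Pi)}\le C\e^{-\nu t}$ for some $C,\nu>0$.
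\end{theorem}

\section{Proof of the inequalities for the hexagonal wave}\label{app:hex}

\begin{proof}[Proof of Lemma \ref{lem:hex}]
Let $f=\e^{-\alpha h}$ with $\alpha>0$, and let $\theta_j=k_j\cdot x$. Put $h_j=\frac12\sum_{|q|^2=j}\e^{iq\cdot x}$, with the sum over $q\in\Lambda^*$. Then $h_1=h$ and $\Delta h_j=-jh_j$. Counting nearest neighbours in $\Lambda^*$ gives
\begin{equation}\label{eq:table}
h^2=\tfrac32+h+h_3+\tfrac12h_4,\qquad hh_3=h+h_4+\tfrac12h_7,\qquad hh_4=\tfrac12h+h_3+\tfrac12h_7+\tfrac12h_9 .
\end{equation}

\smallskip\noindent\emph{i) The mode $n=0$.} The function $Z(\alpha)=\frac23\av{|\nabla h|^2\e^{-\alpha h}}$ is strictly convex, equals $1$ at $0$, and tends to infinity as $\alpha\to\infty$. Also $Z'(0)=-\frac13\av{h^3}=-\frac12$. So $\alpha_*>0$ and $Z(\alpha_*)<1$. Integration by parts gives $\alpha Z(\alpha)=-\frac23\av{h\e^{-\alpha h}}$. Differentiating in $\alpha$, we get
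\[
\lambda_0(f)-\lambda_1(f)=\alpha Z'(\alpha),
\]
which is positive for $\alpha>\alpha_*$.

\smallskip\noindent\emph{ii) The mode $n=3$.} By \eqref{eq:lambda},
\[
\lambda_3(f)-\lambda_1(f)=3(f_3-f_1)=6\av{f\sin\theta_1\sin\theta_2}.
\]
Write $h=h_{\mathrm e}-\sin\theta_1\sin\theta_2$, where $h_{\mathrm e}=\cos\theta_1+\cos\theta_2+\cos\theta_1\cos\theta_2$ is even in $\theta_2$. Averaging over $\theta_2\mapsto-\theta_2$ turns the last mean into
\[
\av{\e^{-\alpha h_{\mathrm e}}\sin\theta_1\sin\theta_2\,\sinh(\alpha\sin\theta_1\sin\theta_2)}>0 .
\]

\smallskip\noindent\emph{iii) The mode $n=2$.} By \eqref{eq:lambda}, $\lambda_2(f)-\lambda_1(f)=2(f_4-f_1)=\frac23\av{f(h_4-h)}$. From \eqref{eq:table},
\begin{align*}
2|\nabla h|^2&=(\Delta+2)h^2=3+h-h_3-h_4,\\
\nabla h\cdot\nabla h_4&=\tfrac12(\Delta+5)(hh_4)=h+h_3-\tfrac12h_7-h_9,\\
(1+h)(3-2h-h_3+2h_4)&=-h-h_3+\tfrac12h_7+h_9 .
\end{align*}
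These three lines give $\nabla h\cdot\nabla h_4=-(1+h)\big(3(h_4-h)+2|\nabla h|^2\big)$. The vector field $Y=\nabla h-\frac14\nabla h_4$ therefore satisfies
\begin{equation}\label{eq:identity}
\operatorname{div}Y=h_4-h,\qquad Y\cdot\nabla h=\tfrac34(1+h)(h_4-h)+\tfrac12(3+h)|\nabla h|^2 .
\end{equation}
Let
\[
\chi(y)=\frac43\int_0^1t^{1/3}\,\e^{-\alpha(t(1+y)-1)}\diff t .
\]
Then $\chi'<0$, and an integration by parts in $t$ shows that $\chi+\frac34(1+y)\chi'=\e^{-\alpha y}$. Since $\operatorname{div}(\chi(h)Y)$ has mean zero, \eqref{eq:identity} yields
\[
\av{f\,(h_4-h)}=-\tfrac12\av{\chi'(h)\,(3+h)\,|\nabla h|^2}>0 .
\]

\smallskip\noindent\emph{iv) The minima.} At a minimum $x_0$ of $h$ we have $\e^{iq_l\cdot x_0}=-\frac12\pm(-1)^l\,i\frac{\sqrt3}2$. Hence
\[
\omega_n(x_0+x)=-\tfrac12\,\omega_n(x)\pm i\tfrac{\sqrt3}2\,\omega_{n+3}(x).
\]
As $x\to0$ we have $\omega_0(x)\to\sqrt6$ and $|\omega_{\pm1}(x)|^2\sim\frac32|x|^2$, while $\omega_{\pm2}(x)$ and $\omega_3(x)$ are $O(|x|^2)$. So $\omega_1$ vanishes at $x_0$, the functions $\omega_0$ and $\omega_3$ do not, and $|\omega_2|^2/|\omega_1|^2\to3$ at $x_0$. This proves the last assertion.
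\end{proof}

\end{document}
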